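\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\def\x{\mathbf{x}}
\def\y{\mathbf{y}}
\def\rr{\mathbf{r}}
\def\E{\mathbb{E}}
\def\F{\mathbf{F}}
\def\bk{\mathrm{b}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\begin{center}
{\Large\bf Bose-Einstein condensate between hard walls\\[3pt] with disorder of arbitrary strength}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We study the ground state of the three-dimensional Gross-Pitaevskii functional between hard walls, with quenched delta-correlated disorder of arbitrary strength. A shift of the chemical potential is the only counterterm required. We prove that the mean density vanishes quadratically at a wall, with a coefficient fixed exactly by the pressure, and that it approaches its bulk value exponentially fast. The profile is infinitely differentiable in the chemical potential. The bulk density, the pressure and the wall tension are also infinitely differentiable in the disorder strength, so strong disorder induces no first-order transition in the ground state. For weak disorder we obtain the profile with a bound on the remainder, and the correction to the wall tension in closed form.
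\end{abstract}

\section{Introduction}

Optical box traps confine condensates by nearly hard walls \cite{gaunt}. In a clean gas the order parameter heals near a wall as a hyperbolic tangent, and the fluctuation corrections to this profile and to the wall tension are still being investigated \cite{petkovic,thanh}. The effect of a weak random potential on a homogeneous condensate is known from Refs.~\cite{huang,giorgini}, and the corresponding expansion of the Gross-Pitaevskii equation is developed in Refs.~\cite{sanchez,gaul}. Stronger disorder is usually treated by self-consistent approximations or numerically \cite{graham,khellil}.

Walls and disorder were combined by Acosta-Diaz, Zarro, Krein, Saldivar and Svaiter \cite{source}. They expanded the quenched free energy in moments of the partition function, with effective couplings $\lambda_k=g-\beta\sigma k$, and expressed the ground state density to first order in the $\lambda_k$. Their expansion is made around a constant field, which does not vanish at the walls. It requires surface counterterms, and the disorder-dependent terms are left as mode sums. It also requires $\lambda_k>0$, which fails for every $\sigma>0$ as $\beta\to\infty$. For negative couplings those authors proposed a first-order transition, and left open the determination of the ground state. Later work with the same method concerns Casimir forces \cite{heymans}.

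On the mathematical side, disordered Gross-Pitaevskii minimizers have been studied in one dimension \cite{syz}, for interactions that vanish in the infinite-volume limit \cite{klopp}, and for white noise with a confining potential in one and two dimensions \cite{mackowiak}. The linear operator with three-dimensional white noise was constructed in Refs.~\cite{labbe,guz,matsuda,mouzard}. Uniqueness of positive solutions of related deterministic equations in unbounded domains is discussed in Refs.~\cite{berestycki,rossi}. We know of no earlier control of the density profile near a wall at finite disorder strength.

Our aim is to determine the ground state of the model of Ref.~\cite{source}, in three dimensions, for every $\sigma>0$, every chemical potential and every distance between the walls. We obtain four results.
\begin{enumerate}
\item The renormalized mean density is finite without surface counterterms. At a wall it obeys the exact law $\rho(z)\sim 2mP_Lz^2$, where $P_L$ is the pressure on that wall, Eq.~\eqref{contact}.
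\item The influence of the walls on the density, and the force between them, decay exponentially, Eqs.~\eqref{healing} and \eqref{force}.
\item The density is infinitely differentiable in the chemical potential, and the bulk and surface quantities also in the disorder strength, Eqs.~\eqref{smooth} and \eqref{scaling}.
\item For weak disorder the profile is given by Eq.~\eqref{weak}, with a controlled error, and the wall tension by Eq.~\eqref{tension}.
\end{enumerate}
These statements concern the minimum of the functional. Thermal and quantum fluctuations around it are not included.

Exponential screening is known in Thomas-Fermi-von Weizs\"acker theory, where it rests on uniform bounds on the density \cite{nazar}. Gaussian disorder creates arbitrarily large, almost empty regions, so such bounds are not available here. We use instead a local contraction inequality, in the spirit of the theory of concave operators \cite{kras}, together with a Peierls estimate.

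In Sec.~\ref{sec:model} we define the renormalized functional, and in Sec.~\ref{sec:local} we derive two local estimates. Sec.~\ref{sec:ground} uses them to construct the ground state. The quenched energy is the subject of Sec.~\ref{sec:energy}, and the renormalized density that of Sec.~\ref{sec:density}. Sec.~\ref{sec:weak} treats weak disorder, and Sec.~\ref{sec:concl} contains our conclusions. Three appendices give the longer calculations. We set $\hbar=1$. Constants denoted by $C$ and $\ell$ may change from line to line.

\section{The renormalized Gross-Pitaevskii energy functional}\label{sec:model}

Consider the functional
\begin{equation}\label{gp}
E(\varphi)=\int_D d^3x\left[\frac{|\nabla\varphi|^2}{2m}+(V-\mu)|\varphi|^2+\frac g4|\varphi|^4\right],\qquad \varphi|_{\partial D}=0,
\end{equation}
where $g>0$ and $V$ is a centered Gaussian field with $\E[V(\x)V(\y)]=\sigma\delta^3(\x-\y)$. We write $\x=(\rr,z)$. The region $D$ is the slab $0<z<L$, the half-space $z>0$, or the whole space. These cases carry the subscripts $L$, $\infty$ and $\bk$ (bulk). We also define $\omega(\x)=\min\{1,\mathrm{dist}(\x,\partial D)\}$.

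We use units with $2m=1$ and $g=4$. The original ones are restored by $\mu\to2m\mu$, $\sigma\to4m^2\sigma$, $|\varphi|^2\to mg|\varphi|^2/2$ and $E\to m^2gE$. Replacing $\varphi$ by $|\varphi|$ does not raise the energy, so we take $\varphi\geq0$. The Gross-Pitaevskii equation is then
\begin{equation}\label{gpe}
-\Delta\varphi+(V-\mu)\varphi+2\varphi^3=0 .
\end{equation}

White noise shifts the origin of energies by an infinite amount \cite{hl3,labbe}. Let $\xi$ be a unit white noise and $\varrho$ a smooth radial function with compact support and unit integral. Put $\varrho_\delta(\x)=\delta^{-3}\varrho(\x/\delta)$, $\xi_\delta=\varrho_\delta*\xi$ and $\epsilon=\sqrt\sigma$. The model is the limit $\delta\to0$ of Eq.~\eqref{gp} with
\begin{equation}\label{counter}
V_\delta=\epsilon\,\xi_\delta+\frac{\sigma c_0}{\delta}+\frac{\sigma^2}{16\pi^2}\ln\frac1\delta,
\qquad c_0=\int d^3x\,\frac{(\varrho*\varrho)(\x)}{4\pi|\x|}.
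\end{equation}
The counterterms are constants and do not depend on $D$.

To take the limit we use the exponential change of variables of Refs.~\cite{hl2,guz,matsuda,mouzard},
\begin{equation}\label{gauge}
\varphi=e^Wu,\qquad W=\epsilon X+\epsilon^2Y,\qquad
Z=e^{2\epsilon X}\left(V_\delta-\Delta W-|\nabla W|^2\right).
\end{equation}
Fix $\frac13<\alpha<\frac12$, and let $C^\alpha$ denote the H\"older space with norm $\|\cdot\|_\alpha$. In Appendix~\ref{app:limit} we define $X$ and $Y$, with $X$ Gaussian, and show that $(X,Y,Z)$ converges locally in $C^\alpha\times C^{2\alpha}\times C^{\alpha-1}$, with all moments. We can write $e^{2\epsilon^2Y}Z=\nabla\cdot\F+f$ with $\F,f\in C^\alpha$. All these fields are stationary, and their values in a region depend only on the noise within unit distance of it. With $a=e^{2W}$ the functional and its Euler-Lagrange equation become
\begin{gather}
E=\int_Dd^3x\left[a|\nabla u|^2-\F\cdot\nabla(u^2)+(f-\mu a)u^2+a^2u^4\right],\label{gpu}\\
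-\nabla\cdot(a\nabla u-\F u)-\F\cdot\nabla u+(f-\mu a)u+2a^2u^3=0 .\label{equ}
\end{gather}
Both are meaningful at $\delta=0$. From now on a \emph{solution} is a function $\varphi=e^Wu$, where $u\geq0$ solves Eq.~\eqref{equ} weakly and vanishes on the walls.

Since the coefficients are H\"older continuous, three classical facts apply.

(i) The function $u$ is of class $C^{1,\alpha}$ up to the walls. Its local $C^{1,\alpha}$ norm is bounded in terms of its local $L^2$ norm and the norms of the coefficients \cite[Chap.~8]{gt}. For the supremum bound one drops the cubic term, which has the favorable sign.

(ii) Replace the cubic term by a bounded function times $u$. A nonnegative $C^1$ supersolution of this linear equation in a connected region either vanishes identically or is locally bounded below by a positive multiple of $\omega$. This is the strong maximum principle together with the boundary point lemma for H\"older coefficients \cite{gt,nazarov}. The lower-order terms are removed by dividing by a positive solution in a small ball.

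(iii) For a box $U$, the functional \eqref{gpu} on $H^1_0(U\cap D)$ has exactly one nonnegative minimizer, because it is strictly convex in $u^2$. We call the corresponding solution $\varphi_U$. It is positive if $\mu$ exceeds the lowest Dirichlet eigenvalue $\lambda(U\cap D)$ of the linear problem, and zero otherwise. By uniqueness and compactness, $e^{-W}\varphi_U$ depends continuously on the coefficients, locally in $C^1(U\cap\overline D)$. In particular, the minimizers for $V_\delta$ converge to it in probability.

\section{Local estimates for the order parameter}\label{sec:local}

\subsection{Upper bound}

The repulsion bounds a solution independently of its boundary values, as in the estimate of Keller and Osserman \cite{keller}. Suppose first that $W,\F,f$ and $\mu$ have norms bounded by a fixed constant in a unit ball that meets at most one wall. Let $\chi$ be a smooth cutoff function in this ball. Testing Eq.~\eqref{equ} with $\chi^4u$ and using Young's inequality, we get
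\[
\int\chi^4u^4\leq C\int\chi^2u^2\leq C\Big(\int\chi^4u^4\Big)^{1/2}.
\]
By (i), $u$ and $\nabla u$ are then bounded by a constant in the concentric ball of radius $1/2$.

The general case follows by rescaling. With norms taken in the ball of radius $3$ around $\x$, define
\[
\frac1r=\frac{4}{\min\{1,L\}}\left[1+|\mu|+\|W\|_\alpha+\epsilon^2\|Y\|_{2\alpha}+e^{2\epsilon\|X\|_\alpha}\|Z\|_{\alpha-1}\right]^{1/\alpha},
\]
where $L=\infty$ if $D$ is not a slab. For $|\x_0-\x|\leq1$, the function $re^{W(\x_0)}u(\x_0+r\y)$ solves an equation of the same form in $|\y|<1$. In it $\mu$, $W$ and $\nabla\cdot\F+f$ are replaced by
\[
r^2\mu,\qquad W-W(\x_0),\qquad e^{2\epsilon^2[Y-Y(\x_0)]}\,e^{-2\epsilon X(\x_0)}\,r^2Z(\x_0+r\y).
\]
The $C^{\alpha-1}$ norm of $r^2Z(\x_0+r\,\cdot)$ is at most $Cr\|Z\|_{\alpha-1}$, and $C^{2\alpha}$ functions multiply $C^{\alpha-1}$ because $3\alpha>1$. The new coefficients are therefore bounded by a constant. Hence every solution in $D\cap\{|\y-\x|<2\}$ satisfies
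\begin{equation}\label{upper}
\varphi(\y)\leq M(\x)\,\omega(\y)\quad\text{for }|\y-\x|\leq1,\qquad M=Cr^{-2}.
\end{equation}
The variable $M(\x)$ depends on the noise within distance $4$ of $\x$. All its moments are finite, uniformly in $\delta$, for bounded $\mu$ and $\sigma$, and for $L$ bounded away from zero.

\subsection{Contraction inequality}

Let $U$ be an open box, and let $\varphi,\varphi'$ be positive solutions in a neighborhood of $\overline U$ in $D$. By (i) and (ii), the ratio $v=\varphi'/\varphi$ is continuous and positive up to the walls. We test the equation for $u'$ with $u\tau$, test that for $u$ with $u'\tau$, and subtract. The potential cancels, as in Ref.~\cite{lassoued}, leaving
\begin{equation}\label{ratio}
\int\varphi^2\,\nabla v\cdot\nabla\tau+2\int\varphi^4(v^3-v)\,\tau=0
\end{equation}
for bounded $\tau$ with $u\tau\in H_0^1(U\cap D)$. The function $\tau$ need not vanish on the walls. There the integrals converge by Hardy's inequality, since $u$ is comparable to $\omega$.

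Let $\psi$ be the minimizer $\varphi_U$ at some chemical potential $\mu_-\leq\mu$. For $\tau\geq0$, the ratio $v_0=\psi/\varphi$ satisfies Eq.~\eqref{ratio} with $\leq$ in place of the equality. The choice $\tau=\min\{(v_0-1)_+,1\}$ gives
\begin{equation}\label{compare}
\psi\leq\varphi .
\end{equation}

Now put $h=(1-v)_+$ and $\theta=1-\max_{\overline U\cap\overline D}h>0$, so that $v\geq\theta$. The constant $1$ solves Eq.~\eqref{ratio}, and $v^3-v$ is convex for $v\geq0$. Therefore $w=\theta+(1-\theta)v_0$ is a subsolution, and $w=\theta\leq v$ on $\partial U\cap D$. Following Brezis and Oswald \cite{brezis}, we test the inequality for $w$ with $(w^2-v^2)_+/w$ and the equation for $v$ with $(w^2-v^2)_+/v$. The difference is
\[
\int_{w>v}\varphi^2(w^2+v^2)\Big|\nabla\ln\frac wv\Big|^2+2\int\varphi^4(w^2-v^2)_+^2\leq0 .
\]
Thus $w\leq v$, which means that
\begin{equation}\label{contract}
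h(\x)\leq\Big(1-\frac{\psi(\x)}{\varphi(\x)}\Big)\max_{\overline U\cap\overline D}h,\qquad\x\in U\cap\overline D .
\end{equation}
A box that can hold a condensate by itself therefore reduces the relative difference between any two solutions.

Even when $\psi=0$, a positive maximum of $h$ cannot be attained inside $U$. Indeed, for $\theta<1$ the nonnegative function $\varphi'-\theta\varphi$ obeys, in the sense of Eq.~\eqref{equ},
\[
\left[-\Delta+V-\mu+2(\varphi'^2+\theta\varphi\varphi'+\theta^2\varphi^2)\right](\varphi'-\theta\varphi)=2\theta(1-\theta^2)\varphi^3>0 .
\]
By (ii), $h<1-\theta$ throughout $U\cap\overline D$, including the points on the walls. In the next section we iterate these estimates.

\section{The ground state in the presence of the trap}\label{sec:ground}

Divide $\overline D$ into tiles $B_j=\Lambda(j+[0,1]^3)\cap\overline D$, with $j\in\mathbb Z^3$ and $\Lambda\geq10$, keeping those of positive volume. For a slab take $\Lambda>L$. Let $U_j$ be the open cube $\Lambda(j+(-1,2)^3)$ and $\psi_j$ its minimizer at $\mu_-$. Let $M_j$ be the largest of the constants in Eq.~\eqref{upper} over a finite covering of $B_j$, and define
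\[
\eta_j=\frac1{M_j}\inf_{B_j}\frac{\psi_j}{\omega}.
\]
By (ii) and (iii), $\eta_j>0$ exactly when $\lambda(U_j\cap D)<\mu_-$. Variables $\eta_j$ whose indices agree modulo $5$ are independent.

The event $\eta_j>0$ is very likely for large $\Lambda$. The eigenvalue $\lambda$ of a fixed small cube is finite. It falls below $\mu_-$ with positive probability, because subtracting a constant from $\xi$ in a bounded region gives an equivalent measure. As $\Lambda$ grows, $U_j\cap D$ contains arbitrarily many independent cubes of this kind, and $\lambda$ decreases when the domain is enlarged. Moreover, the $\eta_j$ have only finitely many different distributions. Given $p_0>0$, we can therefore choose first $\Lambda$ and then $\eta>0$ so that
\[
\mathrm{Prob}(\eta_j<\eta)\leq p_0\qquad\text{for all }j .
\]
We call a tile bad if $\eta_j<\eta$.

Let $Q_R$ be the cube of side $2R$ centered at $\x$, and let $\varphi,\varphi'$ be positive solutions in $Q_R\cap D$. Put $h_j=\max_{B_j}h$, and suppose that $h_j>0$ and $\overline U_j\subset Q_R$. By Sec.~\ref{sec:local}, one of the at most $26$ neighboring tiles, say $B_i$, satisfies
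\[
h_j<h_i,\qquad h_j\leq(1-\eta_j)\,h_i .
\]
If $h(\x)>0$, we start at a tile containing $\x$ and repeat this step $n=\lfloor R/\Lambda\rfloor-2$ times. The strict inequality makes the resulting chain of tiles self-avoiding. Since $h\leq1$, we obtain $h(\x)\leq\prod(1-\eta_j)$, with the product taken over the first $n$ tiles of the chain.

There are at most $26^n$ such chains, and each has $2^n$ subsets. Any $n/2$ tiles include at least $n/250$ independent ones. The probability that some chain has $n/2$ or more bad tiles is thus at most $(52\,p_0^{1/250})^n$. We fix $p_0$ so that this is at most $e^{-n}$. Outside this event $h(\x)\leq(1-\eta)^{n/2}$. Exchanging $\varphi$ and $\varphi'$, and using Eq.~\eqref{upper}, we find for $R\geq2$ and each $p<\infty$
\begin{equation}\label{locality}
|\varphi(\x)-\varphi'(\x)|\leq\omega(\x)\,H_R(\x),\qquad \big(\E[H_R^p]\big)^{1/p}\leq Ce^{-R/\ell}.
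\end{equation}
The random variable $H_R$ does not depend on the two solutions. The constants are uniform in $\x$, and in $\mu$ on compact intervals.

The estimate also applies to minimizers in regions containing $Q_R\cap D$. They are positive outside the exceptional event, and on that event Eq.~\eqref{upper} suffices. By the Borel-Cantelli lemma and (i), the minimizers $\varphi_{Q_R}$ converge almost surely, locally uniformly, to a solution $\varphi_D$. It is positive by Eq.~\eqref{compare} and (ii). By Eq.~\eqref{locality} it is the only positive solution in $D$. This is the ground state, for every $\sigma>0$ and every $\mu$.

Uniqueness makes $\varphi_D$ covariant under the symmetries of $D$, so its moments depend only on $z$. The argument leading to Eq.~\eqref{compare}, followed by (ii), also gives
\begin{equation}\label{monotone}
\varphi_D<\varphi_{D'}\quad\text{in }D,\qquad\text{if }D\subsetneq D' ,
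\end{equation}
with a strict inequality between the slopes on a common wall.

Finally, suppose that the clean system is condensed, which means $\mu>\pi^2/L^2$ in a slab and $\mu>0$ otherwise. Take $\mu_-=\mu$ and choose $\Lambda$ so that the clean minimizers $\psi_j$ are positive. By (iii), each $\eta_j$ tends in probability to a positive constant as $\sigma\to0$. In this case Eq.~\eqref{locality} is also uniform for small $\sigma$.

\section{The quenched energy}\label{sec:energy}

Close the slab periodically in the two lateral directions, with period $L_\parallel$. Testing Eq.~\eqref{equ} with $u$ shows that the minimum energy is $-\int\varphi^4$. By Eq.~\eqref{locality}, the mean energy per unit area tends, as $L_\parallel\to\infty$, to
\[
e(L)=-\int_0^Ldz\,\E[\varphi_L^4].
\]
We apply Eq.~\eqref{locality} twice more. We compare $\varphi_L$ with $\varphi_\infty$ for $z<L/2$, taking $R=L/2$, and $\varphi_\infty$ with $\varphi_\bk$, taking $R=z$. This gives
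\begin{equation}\label{eL}
e(L)=-PL+2\gamma+O(e^{-L/\ell}),\qquad
P=\E[\varphi_\bk^4],\qquad
\gamma=\int_0^\infty\! dz\,\E[\varphi_\bk^4-\varphi_\infty^4].
\end{equation}
The bulk pressure $P$ and the wall tension $\gamma$ are finite and positive.

We now compute the pressure on a wall. For $\delta>0$ and finite $L_\parallel$ the potential and the minimizer are smooth. The minimizer is unique and depends continuously on $L$. After rescaling $z$ to a fixed interval, the derivative of the minimum is therefore the explicit derivative of the functional:
\[
L\frac{dE}{dL}=\int\left[|\nabla_\rr\varphi|^2-(\partial_z\varphi)^2+(V_\delta-\mu+z\,\partial_zV_\delta)\varphi^2+\varphi^4\right]
=-L\int_{z=L}d^2r\,(\partial_z\varphi)^2 .
\]
The second equality follows on multiplying Eq.~\eqref{gpe} by $2z\,\partial_z\varphi$ and integrating by parts.

On a wall $\partial_z\varphi=e^W\partial_zu$. This slope has a limit as $\delta\to0$, by (i) and (iii), and it is bounded by $M$. We integrate the last identity over $L$, average over the disorder, and let $\delta\to0$. We then let $L_\parallel\to\infty$, which is allowed because the factor $\omega$ in Eq.~\eqref{locality} controls the slopes. Using the reflection $z\to L-z$, we find
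\begin{equation}\label{PL}
e(L_1)-e(L_2)=\int_{L_1}^{L_2}dL\,P_L,\qquad P_L=\E[N_L^2],\qquad N_L=\lim_{z\to0}\frac{\varphi_L(\rr,z)}{z}.
\end{equation}
If $L_n\to L$, then by (i) and Eqs.~\eqref{upper} and \eqref{monotone} every limit point of $\varphi_{L_n}$ is a positive solution in the slab of width $L$. It must equal $\varphi_L$. Hence $P_L$ is continuous, and $P_L=-de/dL$ is the pressure on the wall.

By Eq.~\eqref{monotone}, $P_L$ is strictly increasing. By Eq.~\eqref{locality} it converges exponentially fast to $P_\infty=\E[N_\infty^2]$. Comparing the terms linear in $L$ in Eqs.~\eqref{eL} and \eqref{PL}, we conclude that $P_\infty=P$ and
\begin{equation}\label{force}
0<P-P_L\leq Ce^{-L/\ell}.
\end{equation}
Two plates immersed in the disordered ground state thus always attract each other, with a force that decreases monotonically and is exponentially small at large distance.

\section{The renormalized density for arbitrary disorder}\label{sec:density}

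\subsection{Dependence on the distance to the walls}

The renormalized density is $\rho_D(z)=\E[\varphi_D(\rr,z)^2]$. It is finite by Eq.~\eqref{upper}. The same bound permits dominated convergence in the definition of $N_L$, so that
\begin{equation}\label{contact}
\lim_{z\to0}\frac{\rho_L(z)}{z^2}=P_L=-\frac{de}{dL},\qquad
\lim_{z\to0}\frac{\rho_\infty(z)}{z^2}=P .
\end{equation}
In the original units this reads $\rho_L(z)\sim2mP_Lz^2$. It is the analogue of the contact theorem for classical fluids \cite{henderson}. The disorder enters only through the value of the pressure.

Far from the walls, Eqs.~\eqref{locality} and \eqref{monotone} give
\begin{equation}\label{healing}
0<\rho_\bk-\rho_L(z)\leq C\exp\left[-\frac{\min\{z,L-z\}}{\ell}\right],
\end{equation}
where $C$ and $\ell$ depend only on $\mu$ and $\sigma$. This includes $L=\infty$. Comparing a half-space with its translates in Eq.~\eqref{monotone}, we also see that $\rho_\infty(z)$ is strictly increasing.

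\subsection{Dependence on the chemical potential and on the disorder}

Rare regions need not spoil the differentiability of quenched averages, as is known for spin systems at high temperature or in strong fields \cite{dreifus}. Here the same conclusion follows from Eq.~\eqref{locality} for all values of the parameters.

Let $\mathcal O_R=\varphi_{Q_R}(\x)^2$ for integers $R\geq2$, and $\mathcal O_1=0$. Then $\rho_D=\sum_{R\geq2}\E[\mathcal D_R]$ with $\mathcal D_R=\mathcal O_R-\mathcal O_{R-1}$, and $\E[\mathcal D_R^2]^{1/2}\leq C\omega^2e^{-R/\ell}$. The variable $\mathcal D_R$ depends only on $\epsilon\xi-\mu$ in $Q_{R+1}$. A change of $\mu$ is thus a translation of the Gaussian measure in this cube:
\[
\E[\mathcal D_R(\mu+\nu)]=\E\Big[\mathcal D_R(\mu)\,e^{-\nu b_R\mathcal N-\nu^2b_R^2/2}\Big],\qquad b_R^2=\frac{(2R+2)^3}{\sigma}.
\]
Here $\mathcal N$ is the integral of $\xi$ over the cube, normalized to unit variance. The $n$-th derivative of the exponential at $\nu=0$ is $(-b_R)^n$ times a Hermite polynomial in $\mathcal N$ of mean square $n!$. The Cauchy-Schwarz inequality gives
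\[
|\partial_\mu^n\E[\mathcal D_R]|\leq C\omega^2\sqrt{n!}\;b_R^n\,e^{-R/\ell}.
\]
This is summable in $R$, uniformly on compact intervals of $\mu$. Since $\sum_RR^{3n/2}e^{-R/\ell}\leq C^{n+1}(n!)^{3/2}$, we obtain for every $n$, in all three geometries,
\begin{equation}\label{smooth}
|\partial_\mu^n\rho_D(z)|\leq C^{n+1}(n!)^2\,\omega^2 .
\end{equation}

The same argument with $\varphi^4$ shows that $e(L)$ and $P$ are infinitely differentiable in $\mu$. So is $\gamma$, because the terms with $R<z$ coincide for the half-space and the whole space.

The dependence on $\sigma$ follows by scaling. Put $\varphi(\x)=\sigma\hat\varphi(\sigma\x)$ in Eqs.~\eqref{gpe} and \eqref{counter}. Then $\hat\varphi$ solves the problem with unit disorder strength, cutoff $\sigma\delta$ and chemical potential $\hat\mu$, and
\begin{equation}\label{scaling}
\rho_\bk=\sigma^2\hat\rho(\hat\mu),\quad P=\sigma^4\hat P(\hat\mu),\quad\gamma=\sigma^3\hat\gamma(\hat\mu),\qquad
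\hat\mu=\frac{\mu}{\sigma^2}-\frac{\ln\sigma}{16\pi^2}.
\end{equation}
The three scaling functions are infinitely differentiable on the whole real line. The ground state therefore has no bulk or surface thermodynamic transition of finite order anywhere in the half-plane $\sigma>0$.

\section{The density profile for weak disorder}\label{sec:weak}

\subsection{First-order correction in the slab}

Assume that the clean system is condensed. Its order parameter in the slab is $\varphi_0=\nu q\,\mathrm{sn}(qz,\nu)$, where $q^2(1+\nu^2)=\mu$, $qL=2\mathbf K(\nu)$, and $\mathbf K$ is the complete elliptic integral. In the half-space it is $\varphi_0=\kappa\tanh\kappa z$, with $\mu=2\kappa^2$. The Dirichlet operator
\[
A=-\Delta-\mu+6\varphi_0^2
\]
has a positive lower bound. In the slab this follows from $-\Delta-\mu+2\varphi_0^2\geq0$ and the discreteness of the transverse spectrum. In the half-space the bound is $3\kappa^2$. Let $G$ be the Green's function of $A$, and define
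\[
G_{\rm r}(z)=\lim_{\y\to\x}\left[G(\x,\y)-\frac1{4\pi|\x-\y|}\right],\qquad
S(z)=\int_Dd^3y\,G(\x,\y)^2\varphi_0(\y)^2 .
\]

Inserting $\varphi=\varphi_0+\epsilon\varphi_1+\epsilon^2\varphi_2+\dots$ in Eq.~\eqref{gpe} gives
\begin{equation}\label{hierarchy}
A\varphi_1=-\xi_\delta\varphi_0,\qquad
A\varphi_2=-\xi_\delta\varphi_1-\frac{c_0}\delta\varphi_0-6\varphi_0\varphi_1^2 .
\end{equation}
As $\delta\to0$ we have $\E[\varphi_1^2]\to S$ and $-\E[\xi_\delta\varphi_1]-c_0\varphi_0/\delta\to G_{\rm r}\varphi_0$. Near a wall $G_{\rm r}\simeq-1/(8\pi z)$, which is the surface singularity found in Ref.~\cite{source}. Here it multiplies $\varphi_0=O(z)$, so the mean source in Eq.~\eqref{hierarchy} stays bounded, uniformly in $\delta$. With the remainder estimate of Appendix~\ref{app:rem}, we obtain
\begin{equation}\label{weak}
\rho(z)=\varphi_0^2+\sigma\left[S+2\varphi_0\bar\varphi_2\right]+O\big(\omega^2\sigma^2|\ln\sigma|\big),\qquad
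\bar\varphi_2=A^{-1}\big[(G_{\rm r}-6S)\varphi_0\big],
\end{equation}
uniformly in $z$.

\subsection{A single wall}

Set $\kappa=1$, $t=\tanh z$ and $s=1-t^2$. For lateral momentum $\mathbf p$, $A$ reduces to the P\"oschl-Teller operator $-\partial_z^2+k^2-6s$, with $k^2=\mathbf p^2+4$. Its Dirichlet Green's function is
\begin{equation}\label{Gk}
G_k(z,z')=\frac{f_k(z_>)\,[f_k(-z_<)-f_k(z_<)]}{2k(k^2-1)(k^2-4)},\qquad f_k(z)=e^{-kz}(k^2+3kt+3t^2-1).
\end{equation}
The momentum integral for $G_{\rm r}$ is evaluated in Appendix~\ref{app:int}. We use Parseval's identity for $S$, and the relation $As=0$ to invert $A$. The three functions in Eq.~\eqref{weak} are then
\begin{align}
G_{\rm r}(z)&=-\frac1{2\pi}-\frac{e^{-4z}}{8\pi z}+\frac{3st^2}{8\pi}\big[\ln3+E_1(2z)-E_1(6z)\big]+\frac{3s^2}{16\pi}\,\mathrm{Ein}(8z),\label{Gr}\\
S(z)&=\frac1{2\pi}\int_2^\infty dk\,k\int_0^\infty dz'\,G_k(z,z')^2\tanh^2z',\\
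\bar\varphi_2(z)&=s(z)\int_0^z\frac{dy}{s(y)^2}\int_y^\infty dz'\,\big[st\,(G_{\rm r}-6S)\big](z').
\end{align}
Here $E_1$ is the exponential integral and $\mathrm{Ein}(x)=\int_0^xdy\,(1-e^{-y})/y$.

Far from the wall $S\to1/(16\pi)$ and $\bar\varphi_2\to-7/(32\pi)$. Restoring $\kappa$, we have to first order
\begin{equation}\label{bulk}
\rho_\bk=\kappa^2-\frac{3\sigma\kappa}{8\pi},\qquad P=\kappa^4-\frac{\sigma\kappa^3}{2\pi},\qquad
f_{\rm HM}\equiv\frac{\mathrm{Var}\,\varphi_\bk}{\rho_\bk}=\frac{\sigma}{16\pi\kappa}.
\end{equation}
These are the known bulk results, and $f_{\rm HM}$ is the Huang-Meng fraction \cite{huang,giorgini}.

The exact law \eqref{contact} provides a check. Translating the wall together with the potential $6t^2$ gives $G_{\rm r}'=\int_{\rm wall}(\partial_nG)^2-12\int_DG^2st$. We multiply by $t^2$ and integrate over $z$, which yields $\lim_{z\to0}S/z^2=\int_0^\infty(t^2G_{\rm r}'+12stS)\,dz$. Adding $2\bar\varphi_2'(0)$ leaves $[t^2G_{\rm r}]_0^\infty=-1/(2\pi)$. This is the correction to $P$ in Eq.~\eqref{bulk}.

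We turn to the wall tension. The coefficient of $\sigma$ in $\E[\varphi^4]$ is $6\varphi_0^2S+4\varphi_0^3\bar\varphi_2$. Since $A\varphi_0=4\varphi_0^3$, it differs from $G_{\rm r}\varphi_0^2$ by a total derivative with vanishing boundary terms. Equation~\eqref{eL} and Appendices~\ref{app:rem} and \ref{app:int} now give
\begin{equation}\label{tension}
\gamma=\frac43\kappa^3+\frac{\sigma\kappa^2}{40\pi}\left[4\ln\pi-\frac{35}3\ln2+12\zeta'(-1)-20\right]+O\big(\sigma^2|\ln\sigma|^3\big),
\end{equation}
where $\zeta$ is the Riemann zeta function. Eliminating $\kappa$ in favor of $\rho_\bk$, we can compare with a clean condensate of the same bulk density. To first order,
\begin{equation}
\frac{\gamma}{\gamma_{\rm clean}}=1+\left[3+\frac65\ln\pi-\frac72\ln2+\frac{18}5\zeta'(-1)\right]f_{\rm HM}\simeq1+1.352\,f_{\rm HM}.
\end{equation}
Weak disorder therefore raises the wall tension at fixed density.

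\section{Conclusions and Outlook}\label{sec:concl}

We have constructed the ground state of the Gross-Pitaevskii functional with three-dimensional white noise between hard walls, for all values of the parameters. Its mean density satisfies the contact law \eqref{contact}, the screening bound \eqref{healing} and the smoothness bound \eqref{smooth}. For weak disorder we found the surface counterparts of the Huang-Meng corrections.

The construction needs neither surface counterterms nor a three-body repulsion. A negative coupling $\lambda_k$ in Ref.~\cite{source} signals the divergence of a moment of the partition function. In each sample the quartic term remains positive, and the first-order transition associated there with these couplings does not occur in the ground state.

Several questions remain. Our argument shows that $\ell$ is finite, but does not give its optimal value. It says nothing about metastable states with vortices. Thermal and quantum phase fluctuations are expected to add power-law tails to Eqs.~\eqref{force} and \eqref{healing}, and our results do not exclude transitions driven by them, such as the transition to a Bose glass. The state $\varphi_D$ is the background around which these fluctuations should be expanded.

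\appendix

\section{Removal of the cutoff}\label{app:limit}

The estimates in this appendix are of the type used in Refs.~\cite{guz,matsuda}. We give them because we need fields of finite range with an explicit dependence on $\epsilon$.

Let $K$ be radial, smooth away from the origin, supported in $|\x|\leq1/10$, and equal to $1/(4\pi|\x|)$ near the origin. Then $-\Delta K=\delta^3-J$ with $J$ smooth. Define
\[
X=-K*\xi_\delta,\quad T_2=|\nabla X|^2-c_1,\quad Y=K*T_2,\quad T_3=\nabla X\cdot\nabla Y,\quad T_4=|\nabla Y|^2-c_2,
\]
where $c_1=\E|\nabla X|^2$ and $c_2=\E|\nabla Y|^2$. Substitution in Eq.~\eqref{gauge} gives
\begin{equation}\label{Zexp}
e^{-2\epsilon X}Z=\epsilon J*\xi_\delta-\epsilon^2J*T_2-2\epsilon^3T_3-\epsilon^4T_4
+\epsilon^2\Big(\frac{c_0}\delta-c_1\Big)+\epsilon^4\Big(\frac{\ln(1/\delta)}{16\pi^2}-c_2\Big).
\end{equation}

Both constants in parentheses converge. For the first, $c_1=\int(K-K*J)(\varrho_\delta*\varrho_\delta)$. For the second, $c_2$ is the integral of $K-K*J$ against the covariance of $T_2$, which is $2\sum_{ij}(\partial_i\partial_jK*K*\varrho_\delta*\varrho_\delta)^2$. Near the origin $K*K+|\x|/(8\pi)$ is smooth. The covariance is therefore $1/(16\pi^2|\x|^2)$, smoothed on the scale $\delta$, plus terms of order $1/|\x|$. This yields $c_2=\ln(1/\delta)/(16\pi^2)+\mathrm{const}+o(1)$.

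All the kernels have compact support. In a unit cube the fields thus coincide with those built from a periodized noise on a torus of side $10$, where we can use Fourier series. Let $\circ$ denote the resonant product, which pairs Littlewood-Paley blocks of comparable frequency \cite{gip}. We show that
\begin{equation}\label{objects}
X\in C^\alpha,\qquad T_2\in C^{2\alpha-2},\qquad T_3\in C^{\alpha-1},\qquad T_4,\ X\circ T_3\in C^{2\alpha-1}.
\end{equation}

Write $\av k=1+|k|$. We use two facts from Ref.~\cite{mwx}. First, if a stationary field lies in a finite Wiener chaos and its spectrum obeys $\E|\hat\tau(q)|^2\leq C\av q^{-3-2\nu}$, then its $C^{\nu'}$ norm has all moments for $\nu'<\nu$. Second,
\[
\sum_k\av k^{-b}\av{q-k}^{-b'}\leq C\av q^{3-b-b'}\qquad\text{if } b+b'>3\text{ and }b,b'<3,
\]
and the last condition is unnecessary for resonant sums. Below, $\lesssim$ allows an arbitrarily small loss in the exponents.

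The spectra of $X$, $T_2$ and $\nabla Y$ are $\lesssim\av q^{-4}$, $\av q^{-1}$ and $\av q^{-3}$. By convolution, the fully Wick-ordered parts of $T_3$, $T_4$ and $X\circ T_3$ have spectra $\lesssim\av q^{-2}$, $\av q^{-3}$ and $\av q^{-3}$, as required. It remains to treat the contractions. Let $\hat K_\delta=\hat K\hat\varrho_\delta$, which is even.

\emph{Contraction in $T_3$.} It multiplies the Fourier coefficient of $\nabla X$ by a constant times
\[
\sum_k\hat K_\delta(k)^2\,k\,[k\cdot(k+q)]\,\hat K(k+q).
\]
The part with $|k|\leq2|q|$ is bounded. In the rest we subtract the summand at $q=0$, which is odd, and gain a factor $|q|/|k|$. The multiplier is thus bounded, and the spectrum is $\lesssim\av q^{-2}$. The Wick-ordered resonant product of this term with $X$ has spectrum $\lesssim\av q^{-3}$.

\emph{One contraction in $T_4$.} Let $k_1,k_2$ be the external momenta, with $q=k_1+k_2$. By the Cauchy-Schwarz inequality the kernel is bounded by
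\[
\frac{C}{\av{k_1}\av{k_2}}\sum_k\frac1{\av k^{2}\av{k+k_1}\av{k-k_2}}\lesssim\big(\av{k_1}\av{k_2}\big)^{-3/2}.
\]
The spectrum is $\lesssim\av q^{-3}$.

\emph{Contraction of $X$ with $\nabla X$ in $X\circ T_3$.} It multiplies $\nabla Y$ by $\sum_k\hat K_\delta(k)^2k\,\vartheta(k,q-k)$, where $\vartheta$ is the symbol of the resonant product. This symbol vanishes unless $\av k\geq\av q/C$, and equals $1+O(|q|/|k|)$ for large $k$. By oddness the multiplier is again bounded.

\emph{Contraction of $X$ with a factor inside $Y$.} The kernel is bounded by
\[
\frac{C}{\av{k_1}\av{k_2}}\sum_{\av k\geq\av q/C}\frac1{\av k^{3}\av{k-k_2}}
\lesssim\frac{1}{\av{k_1}\av{k_2}(\av q+\av{k_2})}\lesssim\big(\av{k_1}\av{k_2}\big)^{-3/2}.
\]

\emph{Full contraction.} By stationarity, $\E[X\circ T_3]=\E[XT_3]=\frac12\E[X^2(T_2-J*T_2)]$. Here $\E[X^2T_2]=2|\E[X\nabla X]|^2=0$, and the other term converges.

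These bounds are uniform in $\delta$ and each kernel converges pointwise. By dominated convergence the fields \eqref{objects} converge, with all moments.

The only product in $Z$ that is not classical is $e^{2\epsilon X}T_3$. For $\frac13<\alpha<\frac12$, the paralinearization and commutator lemmas of Ref.~\cite[Sec.~2]{gip} state that
\[
e^{2\epsilon X}\circ T_3-2\epsilon\,e^{2\epsilon X}(X\circ T_3)
\]
is a continuous function of $(X,T_3)\in C^\alpha\times C^{\alpha-1}$, with values in $C^{3\alpha-1}$. Its norm is at most $e^{C|\epsilon|\|X\|_\alpha}$ times a polynomial in the norms. Since $X$ is Gaussian, $Z$ converges in $C^{\alpha-1}$ with all moments. The convergence is uniform for bounded complex $\epsilon$, so $Z$ is entire in $\epsilon$. Finally, we take $\F=-\nabla K*(e^{2\epsilon^2Y}Z)$ and $f=J*(e^{2\epsilon^2Y}Z)$.

\section{Remainder of the weak disorder expansion}\label{app:rem}

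The Green's function $G$ decays exponentially. Together with the local Schauder estimates, this shows that $(\F,f)\mapsto A^{-1}(\nabla\cdot\F+f)$ is bounded from $C^\alpha(\overline D)$ to $C^{1,\alpha}(\overline D)$. The same holds with exponential weights of small rate.

Fix $\x$, and multiply $W,\F,f$ by a smooth cutoff equal to one on $Q_R$ and to zero outside $Q_{R+1}$. Let $\Xi_R$ be one plus the largest norm of $J*\xi$ and of the fields \eqref{objects}, over unit cubes covering $Q_{R+3}$. There are $O(R^3)$ such cubes, so $\E[\Xi_R^{24}]\leq CR^3$ and $\E[\Xi_R^8]\leq CR$. For $|\epsilon|\Xi_R\leq1$, the truncated coefficients have norm at most $C|\epsilon|\Xi_R$.

By the implicit function theorem in $C^{1,\alpha}(\overline D)$, the truncated equation has a solution $\tilde\varphi$ close to $\varphi_0$. It is analytic in $|\epsilon|\leq c/\Xi_R$, with $c>0$ independent of $R$ and $\x$. For real $\epsilon$ it is a positive solution of the original equation in $Q_R\cap D$. It therefore obeys Eq.~\eqref{locality} together with $\varphi_D$, uniformly for small $\sigma$.

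By Cauchy's estimate, the $n$-th Taylor coefficient of $\tilde\varphi(\x)^2$ is at most $C\omega^2(\Xi_R/c)^n$. The odd coefficients change sign under $\xi\to-\xi$, and so have zero mean. If $\epsilon\Xi_R\leq c/2$, the remainder after third order is at most $C\omega^2(\epsilon\Xi_R)^4$. Otherwise both $\varphi_D^2$ and the Taylor polynomial are at most $C(1+M^2)\omega^2(\epsilon\Xi_R)^4$.

The second-order coefficient is obtained by applying $A^{-1}$ at most twice to expressions linear or bilinear in the Taylor coefficients of $W,\F,f$. By the weighted estimate, removing the spatial cutoff changes its mean by $O(\omega^2e^{-R/\ell})$, and the result is continuous as $\delta\to0$. For $\delta>0$ it is the coefficient determined by Eq.~\eqref{hierarchy}. The total error in Eq.~\eqref{weak} is thus at most
\[
C\omega^2\big(\sigma^2R^{1/2}+e^{-R/\ell}\big),
\]
and the choice $R=\ln^2\sigma$ gives the stated bound.

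The same proof applies to $\E[\varphi^4]$. To obtain Eq.~\eqref{tension}, we integrate this expansion over $z<\ln^2\sigma$ and use the exponential decay beyond that distance.

\section{Computation of $G_{\rm r}$ and of the wall tension}\label{app:int}

Separating the bulk value, we have $G_{\rm r}=-\frac1{2\pi}+\frac1{4\pi}\int_2^\infty dk\,[2kG_k(z,z)-1]$. Equation~\eqref{Gk} has the partial fraction expansion
\begin{align*}
2kG_k(z,z)-1={}&\frac{3st^2}{k^2-1}+\frac{3s^2}{k^2-4}
-e^{-2kz}\bigg\{1-\frac{3t^2}2\Big[\frac{(1+t)^2}{k-1}-\frac{(1-t)^2}{k+1}\Big]\\
&+\frac34\Big[\frac{(1+t)^4}{k-2}-\frac{(1-t)^4}{k+2}\Big]\bigg\}.
\end{align*}
We integrate term by term, using $(1\pm t)^2e^{\mp2z}=s$. The two logarithmic divergences at $k=2$ cancel, and we arrive at Eq.~\eqref{Gr}.

The coefficient of $\sigma$ in the wall tension is $\gamma_1=-\int_0^\infty dz\,[t^2G_{\rm r}+1/(2\pi)]$. We integrate the terms containing $E_1$ and $\mathrm{Ein}$ by parts, using $s\,dz=dt$. With $y=e^{-2z}$ and $t=(1-y)/(1+y)$, this gives
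\[
\gamma_1=-\frac1{2\pi}-\frac{3\ln3}{40\pi}+\frac1{40\pi}\int_0^\infty\frac{dz}z\,I,
\]
where
\begin{align*}
I&=5y^2t^2-3t^5(y-y^3)-\tfrac12(2-5t^3+3t^5)(1-y^4)\\
&=2y^4-3y^3+5y^2-7y+\frac{8y}{1+y}-\frac{4y}{(1+y)^2}.
\end{align*}
In terms of the alternating zeta function $\zeta_{\rm a}(\nu)=(1-2^{1-\nu})\zeta(\nu)$, the Mellin transform of $I$ is
\[
\int_0^\infty dz\,z^{\nu-1}I=\frac{\Gamma(\nu)}{2^{\nu}}\left[\frac2{4^\nu}-\frac3{3^\nu}+\frac5{2^\nu}-7+8\zeta_{\rm a}(\nu)-4\zeta_{\rm a}(\nu-1)\right].
\]
The bracket vanishes at $\nu=0$, so the required integral is its derivative there. Using $\zeta_{\rm a}'(0)=\frac12\ln\frac\pi2$ and $\zeta_{\rm a}'(-1)=-\frac13\ln2-3\zeta'(-1)$, we find
\[
\int_0^\infty\frac{dz}z\,I=3\ln3+4\ln\pi-\frac{35}3\ln2+12\zeta'(-1).
\]
The terms in $\ln3$ cancel in $\gamma_1$, and Eq.~\eqref{tension} follows.

\begin{thebibliography}{99}
\bibitem{gaunt} A. L. Gaunt, T. F. Schmidutz, I. Gotlibovych, R. P. Smith and Z. Hadzibabic, Phys. Rev. Lett. {\bf 110}, 200406 (2013).
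\bibitem{petkovic} A. Petkovi\'c, B. Reichert and Z. Ristivojevic, arXiv:2007.10771.
\bibitem{thanh} Pham Duy Thanh and Nguyen Van Thu, arXiv:2607.07203.
\bibitem{huang} K. Huang and H.-F. Meng, Phys. Rev. Lett. {\bf 69}, 644 (1992).
\bibitem{giorgini} S. Giorgini, L. Pitaevskii and S. Stringari, Phys. Rev. B {\bf 49}, 12938 (1994).
\bibitem{sanchez} L. Sanchez-Palencia, Phys. Rev. A {\bf 74}, 053625 (2006).
\bibitem{gaul} C. Gaul and C. A. M\"uller, arXiv:1402.4012.
\bibitem{graham} R. Graham and A. Pelster, Int. J. Bifurcation Chaos {\bf 19}, 2745 (2009).
\bibitem{khellil} T. Khellil, A. Bala\v z and A. Pelster, arXiv:1510.04985.
\bibitem{source} R. Acosta-Diaz, C. A. D. Zarro, G. Krein, A. Saldivar and N. F. Svaiter, {\it Disordered Bose-Einstein condensate in hard walls trap}, arXiv:1906.03108.
\bibitem{heymans} G. O. Heymans, N. F. Svaiter, B. F. Svaiter and G. Krein, arXiv:2402.01588.
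\bibitem{syz} R. Seiringer, J. Yngvason and V. A. Zagrebnov, J. Stat. Mech. P11007 (2012).
\bibitem{klopp} F. Klopp and B. Metzger, arXiv:0910.2896.
\bibitem{mackowiak} S. Mackowiak, arXiv:2512.22960.
\bibitem{labbe} C. Labb\'e, J. Funct. Anal. {\bf 277}, 3187 (2019).
\bibitem{guz} M. Gubinelli, B. Ugurcan and I. Zachhuber, Stoch. PDE: Anal. Comp. {\bf 8}, 82 (2020).
\bibitem{matsuda} T. Matsuda and W. van Zuijlen, arXiv:2211.01199.
\bibitem{mouzard} A. Mouzard and E. M. Ouhabaz, arXiv:2309.02821.
\bibitem{berestycki} H. Berestycki and C. Graham, arXiv:2212.06611.
\bibitem{rossi} L. Rossi and O. Tough, arXiv:2610.17121.
\bibitem{nazar} F. Q. Nazar and C. Ortner, Arch. Ration. Mech. Anal. {\bf 224}, 817 (2017).
\bibitem{kras} M. A. Krasnosel'skii, {\it Positive Solutions of Operator Equations} (Noordhoff, Groningen, 1964).
\bibitem{hl3} M. Hairer and C. Labb\'e, J. Eur. Math. Soc. {\bf 20}, 1005 (2018).
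\bibitem{hl2} M. Hairer and C. Labb\'e, Electron. Commun. Probab. {\bf 20}, no. 43 (2015).
\bibitem{gt} D. Gilbarg and N. S. Trudinger, {\it Elliptic Partial Differential Equations of Second Order}, 2nd ed. (Springer, Berlin, 1983).
\bibitem{nazarov} D. E. Apushkinskaya and A. I. Nazarov, {\it On the boundary point principle for divergence-type equations}, Rend. Lincei Mat. Appl. {\bf 30}, 677 (2019).
\bibitem{keller} J. B. Keller, Commun. Pure Appl. Math. {\bf 10}, 503 (1957); R. Osserman, Pacific J. Math. {\bf 7}, 1641 (1957).
\bibitem{lassoued} L. Lassoued and P. Mironescu, J. Anal. Math. {\bf 77}, 1 (1999).
\bibitem{brezis} H. Brezis and L. Oswald, Nonlinear Anal. {\bf 10}, 55 (1986).
\bibitem{henderson} D. Henderson, L. Blum and J. L. Lebowitz, J. Electroanal. Chem. {\bf 102}, 315 (1979).
\bibitem{dreifus} H. von Dreifus, A. Klein and J. F. Perez, Commun. Math. Phys. {\bf 170}, 21 (1995).
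\bibitem{gip} M. Gubinelli, P. Imkeller and N. Perkowski, Forum Math. Pi {\bf 3}, e6 (2015).
\bibitem{mwx} J.-C. Mourrat, H. Weber and W. Xu, {\it Construction of $\Phi^4_3$ diagrams for pedestrians}, arXiv:1610.08897, Secs. 3 and 4.
\end{thebibliography}

\end{document}
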